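# A short proof of posterior contraction for rescaled Gaussian process priors

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give an elementary proof of the theorem of Van der Vaart and Van Zanten on posterior contraction for rescaled smooth stationary Gaussian priors. A rotation of two independent copies of the prior bounds the numerator in Bayes' formula, and a reflection bounds the denominator. The required small deviation estimate follows from Hadamard's determinant inequality. The proof uses no tests, sieves, metric entropy or Gaussian isoperimetry, and it gives an exponential bound for finite samples.

## 1. Introduction

A stationary Gaussian process $W$ with analytic sample paths can serve as a prior for a function of finite smoothness, provided its time axis is compressed as the sample size grows. Van der Vaart and Van Zanten [13] made this precise. Their main result, Theorem 3.1 of [13], concerns a log density in $C^\alpha[0,1]$ that is modelled by $t\mapsto W_{t/c_n}$, with $c_n\to0$. It states that the posterior contracts in Hellinger distance at the rate

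$$\varepsilon_n=c_n^\alpha\vee\frac{\log n}{\sqrt{nc_n}}. \tag{1.1}$$

For the best choice of $c_n$ this is the minimax rate times a power of $\log n$.

The proof in [13] passes through metric entropy twice. The reproducing kernel Hilbert space of the prior is identified, its unit ball is covered by piecewise polynomials, and theorems of Kuelbs and Li [9] and Li and Linde [11] convert the covering number into a small ball probability. Next the general theory of [14], which rests on Borell's inequality, converts this probability into a sieve of bounded entropy, to which the testing theorem of [7] applies. The sharper small deviation bounds of [1] also use entropy, and the later treatments in [15] and [3] retain the sieves and tests. Tests can be avoided by raising the likelihood to a power less than one (e.g. [16], [2]), but this changes the posterior. A different approach, for parameters in a Hilbert space, is based on Wasserstein dynamics [5].

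In this paper we prove the theorem directly from Bayes' formula. In the second difference of the log likelihood the observations cancel, so that the likelihood ratio $L$ satisfies, for every sample,

$$L(w)^2\le e^{n\|v\|_\infty^2}L(w+v)L(w-v).$$

If $w$ and $v$ are independent draws from a centered Gaussian prior, then $w+v$ and $w-v$ are independent too. Integrating such an inequality therefore bounds a second moment by the square of a first moment. Applied to the normalized square root of $L$, this controls the numerator of the posterior over the whole parameter space at once. The price is a factor $1/\mathbb Ee^{-n\|W\|_\infty^2}$, which we bound by a determinant.

Several ingredients are borrowed. The rotation is the device in Fernique's proof [6] of the integrability of Gaussian norms; we have not seen it used for posterior contraction. The reflection is the usual argument for shifted balls (cf. [10]), and the square root of the likelihood is familiar from [16] and [2]. The displayed property is a form of log-semiconvexity, which is studied under Gaussian measures in [8]. Determinant bounds for marginal likelihoods appear in [12]. From [13] we take the kernel approximation in Lemma 2.3 and the idea of Taylor expansion on short intervals, which we apply to the process itself. All the estimates needed for (1.1) are proved below.

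One hypothesis needs a comment. Theorem 3.1 of [13] asks for a "positive" spectral density. Its proof, through Lemma 2.2 there, uses that the density is bounded away from zero near the origin. We assume exactly this, and need no positivity elsewhere. Remark 3.3 shows that the theorem is false if the word is read as mere pointwise positivity.

Section 2 contains the estimates for the priors and Section 3 the statistical results. The complete proof of the main theorem consists of Lemmas 2.1–2.3, Proposition 3.1 and the proof of Theorem 3.2. The remaining parts apply the same argument to the other priors and models of [13].

We write $\lesssim$ for inequality up to a constant that may depend on the unscaled process, the model and the true parameter, but not on $n$, the scaling constants or the number $\kappa$ below. The norm $\|\cdot\|_\infty$ is that of $C[0,1]$. With $\underline\alpha$ the largest integer strictly less than $\alpha$, a function is in $C^\alpha$ if its derivative of order $\underline\alpha$ is Hölder continuous of order $\alpha-\underline\alpha$. We set $\hat f(\lambda)=\int e^{-i\lambda t}f(t)\,dt$ and $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. The symbol $\mathbb E$ denotes expectation over the prior, with the data held fixed, and $\mathbb E_0$ denotes expectation over the data.

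## 2. Prior processes

We first prove two inequalities that hold for every Gaussian prior, and then evaluate the quantities in them for rescaled processes.

### 2.1. Rotation and reflection

Let $W$ be a centered Gaussian process on $[0,1]$ with continuous paths. For $\kappa>0$ put

$$S_\kappa(W)=\mathbb Ee^{-\kappa\|W\|_\infty^2}.$$

Call $g\in C[0,1]$ a *shift* of $W$ of *cost* $\tau^2$ if $g(t)=\mathbb EZW_t$ for a variable $Z$ of variance $\tau^2$ such that $(Z,W)$ is centered Gaussian. (Shifts are the elements of the reproducing kernel Hilbert space, but we need no theory of that space.)

We consider measurable functions $F:C[0,1]\to(0,\infty)$ such that

$$F(w)^2\le e^{\kappa\|v\|_\infty^2}F(w+v)F(w-v)\qquad\text{for all } v,w. \tag{2.1}$$

By Taylor's formula it is sufficient for (2.1) that the second derivative of $s\mapsto\log F(w+sv)$ is always at least $-\kappa\|v\|_\infty^2$.

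**Lemma 2.1.** *If $F$ satisfies (2.1) and $g$ is a shift of $W$ of cost $\tau^2$, then*

$$S_\kappa(W)\,\mathbb E\big[F(W)^2\big]\le\big(\mathbb EF(\sqrt2\,W)\big)^2, \tag{2.2}$$

$$\mathbb EF(W)\ge S_\kappa(W)\,e^{-\tau^2/2}F(g). \tag{2.3}$$

*Proof.* Let $W'$ be an independent copy of $W$. By (2.1),

$$e^{-\kappa\|W'\|_\infty^2}F(W)^2\le F(W+W')F(W-W').$$

The processes $W+W'$ and $W-W'$ are jointly Gaussian and uncorrelated, hence independent, and each is distributed as $\sqrt2\,W$. Taking expectations gives (2.2).

Under the probability measure with density $e^{-Z-\tau^2/2}$ the process $W$ is Gaussian with mean $-g$ and unchanged covariance, as its finite-dimensional moment generating functions show. Hence $e^{\tau^2/2}\mathbb EF(W)=\mathbb E[F(g+W)e^{-Z}]$. Since $(Z,W)$ and $(-Z,-W)$ have the same law, this equals

$$\mathbb E\,\frac{F(g+W)e^{-Z}+F(g-W)e^{Z}}2\ \ge\ \mathbb E\sqrt{F(g+W)F(g-W)}\ \ge\ F(g)\,\mathbb Ee^{-\kappa\|W\|_\infty^2/2}.$$

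The last expectation is at least $S_\kappa(W)$. □

### 2.2. Smooth stationary processes

Let $W=(W_t:t\ge0)$ be a centered stationary Gaussian process with (even) spectral density $m$, so that $\mathbb EW_sW_t=\int\cos(\lambda(s-t))\,m(\lambda)\,d\lambda$. We assume that, for some $\delta,\eta,m_0>0$,

$$K:=\int e^{\delta|\lambda|}m(\lambda)\,d\lambda<\infty,\qquad m\ge m_0\ \text{ on }[-\eta,\eta]. \tag{2.4}$$

The squared exponential process is an example. Since $\mathbb E(W_s-W_t)^2\lesssim|s-t|^2$, we may take the paths to be continuous. Write $W^c=(W_{t/c}:0\le t\le1)$.

Let $\operatorname{cas}x=\cos x+\sin x$. Because $\operatorname{cas}x\operatorname{cas}y=\cos(x-y)+\sin(x+y)$ and $m$ is even, we can realize $W$ as a Wiener integral with respect to a two-sided Brownian motion $B$:

$$W_t=\int\operatorname{cas}(\lambda t)\sqrt{m(\lambda)}\,dB_\lambda. \tag{2.5}$$

**Lemma 2.2.** *Under (2.4), for $0<c\le1$ and $\kappa\ge2$,*

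$$-\log S_\kappa(W^c)\lesssim\frac{(\log\kappa)^2}{c}.$$

*Proof.* Put $r=\delta/4$ and $N=\lceil1/(rc)\rceil$. For integers $0\le l<N$ and $j\ge0$ define

$$\xi_{lj}=\int\frac{(r\lambda)^j}{j!}\operatorname{cas}^{(j)}(lr\lambda)\sqrt{m(\lambda)}\,dB_\lambda.$$

As $|r\lambda|^j/j!\le2^{-j}e^{\delta|\lambda|/2}$, we have $\mathbb E\xi_{lj}^2\le2K4^{-j}$. Expanding the integrand of (2.5) in its Taylor series therefore gives $W_{r(l+u)}=\sum_j\xi_{lj}u^j$ in mean square, for each $u\in[0,1]$. Almost surely $\sum_j|\xi_{lj}|<\infty$, so both sides are continuous in $u$ and the identity holds for all $u$ simultaneously. By the Cauchy–Schwarz inequality,

$$\|W^c\|_\infty^2\le\max_{l<N}\Big(\sum_{j\ge0}|\xi_{lj}|\Big)^2\le\sum_{l<N}\sum_{j\ge0}2^{j+1}\xi_{lj}^2.$$

The determinant of a positive definite matrix is at most the product of its diagonal entries (Hadamard's inequality). Hence a centered Gaussian vector $\zeta$ with covariance matrix $\Sigma$ satisfies

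$$\mathbb Ee^{-|\zeta|^2}=\det(I+2\Sigma)^{-1/2}\ge\prod_i(1+2\Sigma_{ii})^{-1/2}.$$

Apply this to the variables $(\kappa2^{j+1})^{1/2}\xi_{lj}$ with $j\le J$, and let $J\to\infty$. The result is

$$-\log S_\kappa(W^c)\le\frac N2\sum_{j\ge0}\log\big(1+8K\kappa2^{-j}\big).$$

Each term with $j<\log_2\kappa$ is $\lesssim\log\kappa$, and the other terms add up to at most $16K$. □

**Lemma 2.3.** *Assume (2.4), and let $w\in C^\alpha[0,1]$ and $0<c\le1$. Then $W^c$ has a shift $g$ of cost $\lesssim1/c$ with $\|g-w\|_\infty\lesssim c^\alpha$.*

*Proof.* Extend $w$ to a compactly supported $C^\alpha$ function on $\mathbb R$, by continuing it with its Taylor polynomials at $0$ and $1$ and multiplying by a smooth cutoff. Choose $\psi$ such that $\hat\psi$ is smooth, real and even, equals $1$ near $0$, and vanishes outside $[-\eta,\eta]$. Then $\psi$ is a real Schwartz function with integral $1$, and its moments of all positive integer orders vanish. Put

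$$g(t)=\int w(t-cu)\psi(u)\,du. \tag{2.6}$$

The Taylor expansion of $w(t-cu)$ at $t$ of order $\underline\alpha$ has remainder $\lesssim|cu|^\alpha$, so $\|g-w\|_\infty\lesssim c^\alpha$.

The function $G(t)=g(ct)$ is the convolution of $w(c\,\cdot)$ and $\psi$. Thus $\|G\|_2^2\le\|\psi\|_1^2\|w\|_2^2/c$, and $H=\operatorname{Re}\hat G-\operatorname{Im}\hat G$ vanishes outside $[-\eta,\eta]$. Since $\operatorname{Re}\hat G$ is even and $\operatorname{Im}\hat G$ is odd, the inversion and Plancherel formulas read

$$G(t)=\frac1{2\pi}\int H(\lambda)\operatorname{cas}(\lambda t)\,d\lambda,\qquad\|H\|_2^2=2\pi\|G\|_2^2.$$

By (2.5) the variable $Z=(2\pi)^{-1}\int_{-\eta}^\eta Hm^{-1/2}\,dB$ satisfies $\mathbb EZW_{t/c}=G(t/c)=g(t)$. Its variance is at most $\|G\|_2^2/(2\pi m_0)\lesssim1/c$. □

### 2.3. Multiply integrated Brownian motion

This subsection is not needed for the main theorem. Fix an integer $k\ge0$ and $0<\alpha\le k+1$, and put $s_n=n^{-1/(2\alpha+1)}$. Let $I^kB_t=\int_0^t(t-u)^k/k!\,dB_u$ be $k$-fold integrated Brownian motion, and let $Z_0,\dots,Z_k$ be standard normal variables, independent of each other and of $B$. Define

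$$V^n_t=s_n^{\alpha-k-1/2}\,I^kB_t+a_n^{-1/2}\sum_{i=0}^kZ_i\frac{t^i}{i!}.$$

By self-similarity this has the law of the rescaled process in Theorem 3.2 of [13]. We assume that the constants $a_n>0$ satisfy

$$\log(1/a_n)\lesssim s_n^{-1},\qquad a_n\lesssim s_n^{-1+2(k-\alpha)_+}. \tag{2.7}$$

The statement in [13] omits the first condition, and omits the positive part in the second. Both are needed to deduce it from the bounds in Theorem 2.6 of that paper. We make no claim outside the range (2.7).

We use the known small ball bound $-\log\Pr(\|I^kB\|_\infty\le\varepsilon)\lesssim\varepsilon^{-1/(k+1/2)}$ for $0<\varepsilon\le1$ (see [4]), which is also an input in [13].

**Lemma 2.4.** *Assume (2.7), and let $w\in C^\alpha[0,1]$ and $\kappa\lesssim n$. Then $-\log S_\kappa(V^n)\lesssim1/s_n$, and $V^n$ has a shift $g$ of cost $\lesssim1/s_n$ with $\|g-w\|_\infty\lesssim s_n^\alpha$.*

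*Proof.* Write $s=s_n$. The event that $\|I^kB\|_\infty\le s^{k+1/2}$ and $\max_i|Z_i|\le\sqrt{a_n}\,s^\alpha$ has probability at least $e^{-C/s}$, for a constant $C$. On this event $\kappa\|V^n\|_\infty^2\lesssim ns^{2\alpha}=1/s$. This proves the first assertion.

Define $g$ by (2.6) with $c=s$. Then $\|g-w\|_\infty\lesssim s^\alpha$, and $\|g^{(j)}\|_\infty\lesssim s^{-(j-\alpha)_+}$ for $j\le k+1$. For $j<\alpha$ the latter follows by differentiating $w$. For $j\ge\alpha$ it follows from $g^{(j)}(t)=s^{-j}\int w(t-su)\psi^{(j)}(u)\,du$, because $\psi^{(j)}$ is orthogonal to the polynomials of degree at most $\underline\alpha$. Set

$$Z=s^{k+1/2-\alpha}\int_0^1g^{(k+1)}\,dB+\sqrt{a_n}\sum_{i=0}^kg^{(i)}(0)Z_i.$$

Taylor's formula gives $\mathbb EZV^n_t=g(t)$, and $\mathbb EZ^2\lesssim s^{-1}+a_ns^{-2(k-\alpha)_+}\lesssim s^{-1}$. □

## 3. Posterior contraction rates

Consider a model with positive densities, indexed by $w\in C[0,1]$. Let $L(w)$ be the likelihood ratio of $w$ to the true parameter $w_0$, so that $L(w_0)=1$ and $\mathbb E_0L(w)=1$. If the prior is the law of a process $W$ as in Section 2.1, the posterior is

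$$\Pi(A\mid\text{data})=\frac{\mathbb E[L(W)1_A(W)]}{\mathbb EL(W)}.$$

Functions of the parameter and the data are understood to be jointly measurable.

**Proposition 3.1.** *Let $F$ be a positive function of $w$ and the data with $\mathbb E_0F(w)=1$ for all $w$. Suppose that $L$ and $F$ satisfy (2.1) for every sample, and that $e^{Q(w)}L(w)\le F(w)^2$ for a measurable function $Q$. Then, for every shift $g$ of $W$ of cost $\tau^2$ and every $x$,*

$$\mathbb E_0\Pi(Q>x\mid\text{data})\le e^{(R-x)/3},\qquad R=\kappa\|g-w_0\|_\infty^2+\tfrac12\tau^2-2\log S_\kappa(W).$$

*Proof.* Put $S=S_\kappa(W)$, $T=\mathbb EF(\sqrt2\,W)$ and $U=L(2w_0-g)$. Then $\mathbb E_0T=\mathbb E_0U=1$. By (2.2),

$$\mathbb E\big[L(W)1_{Q(W)>x}\big]\le e^{-x}\,\mathbb E\big[F(W)^2\big]\le e^{-x}T^2/S.$$

By (2.3), followed by (2.1) with $w=w_0$ and $v=g-w_0$,

$$\mathbb EL(W)\ge Se^{-\tau^2/2}L(g)\ge Se^{-\tau^2/2-\kappa\|g-w_0\|_\infty^2}/U.$$

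So the posterior probability is at most $e^{R-x}T^2U$. A probability does not exceed its cube root, and $(T^2U)^{1/3}\le(2T+U)/3$, which has mean one. □

### 3.1. Density estimation

Let $X_1,\dots,X_n$ be independent observations from a density $\bar p_0$ on $[0,1]$. For $w\in C[0,1]$ define the density $p_w=e^w/\int_0^1e^{w(t)}dt$. The following is Theorem 3.1 of [13], with an explicit bound on the posterior mass.

**Theorem 3.2.** *Let $\alpha>0$ and $\log\bar p_0\in C^\alpha[0,1]$. Let $W$ be a centered stationary Gaussian process whose spectral density satisfies (2.4). For positive $c_n\to0$ let $\Pi_n$ be the law of $p_{W^{c_n}}$, and define $\varepsilon_n$ by (1.1). There is a constant $C$ such that, whenever $n\ge2$, $c_n\le1$ and $M>0$,*

$$\mathbb E_0\Pi_n\big(p:h(p,\bar p_0)>M\varepsilon_n\mid X_1,\dots,X_n\big)\le e^{-(M^2-C)n\varepsilon_n^2/3}.$$

*In particular, the left side tends to zero if $M^2>C$. The choice $c_n=(\log^2n/n)^{1/(2\alpha+1)}$ gives $\varepsilon_n=(n/\log^2n)^{-\alpha/(2\alpha+1)}$.*

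*Proof.* Put $w_0=\log\bar p_0$ and

$$L(w)=\prod_{i=1}^n\frac{p_w}{\bar p_0}(X_i),\qquad F(w)=L\Big(\frac{w+w_0}2\Big).$$

Both have mean one under $\mathbb E_0$. Both satisfy (2.1) with $\kappa=n$, because

$$\frac{d^2}{ds^2}\log L(w+sv)=-n\operatorname{Var}_{p_{w+sv}}(v)\ge-n\|v\|_\infty^2.$$

Furthermore $p_{(w+w_0)/2}=\sqrt{p_w\bar p_0}/\rho$, where $\rho=\int\sqrt{p_w\bar p_0}=1-\frac12h^2(p_w,\bar p_0)$. Hence

$$F(w)^2=\rho^{-2n}L(w)\ge e^{nh^2(p_w,\bar p_0)}L(w).$$

Apply Proposition 3.1 to $W^{c_n}$ with $Q(w)=nh^2(p_w,\bar p_0)$ and $x=M^2n\varepsilon_n^2$. By Lemmas 2.2 and 2.3 there is a shift for which

$$R\lesssim nc_n^{2\alpha}+\frac1{c_n}+\frac{\log^2n}{c_n}\lesssim n\varepsilon_n^2.$$

This proves the bound. Finally, $n\varepsilon_n^2\ge\log^2n\to\infty$. □

**Remark 3.3.** The lower bound in (2.4) cannot be replaced by the condition that $m>0$ everywhere. Take $m(\lambda)=\exp(-\lambda^2-\lambda^{-2})$ for $\lambda\ne0$ and $m(0)=1$. Let $\bar p_0(t)\propto e^t$, $\alpha=1$ and $c_n=\varepsilon_n=(\log^2n/n)^{1/3}$. Choose a smooth $\phi$ with compact support in $(0,1)$ such that $\int\phi=0$ and $\int\phi w_0=2$, and set

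$$A_n=\Big\{w:\|w\|_\infty\le n^{3/5},\ \Big|\int\phi w\Big|\le1\Big\}.$$

Since $|\hat\phi(\lambda)|\lesssim|\lambda|^{-3}$, the variance of $\int\phi W^{c_n}$ is $\int|\hat\phi(\lambda/c_n)|^2m(\lambda)\,d\lambda\lesssim c_n^6$. The supremum of $|W|$ over a unit interval has a sub-Gaussian tail [6], and $\lceil1/c_n\rceil$ such intervals cover $[0,1/c_n]$. Thus $\Pr(W^{c_n}\notin A_n)\le\exp(-n^{11/10})$ for large $n$. The proof of Lemma 2.2 uses only $K<\infty$, so (2.3) with $g=0$ gives $\mathbb EL(W^{c_n})\ge e^{-Cn}$ for every sample. As $\mathbb E_0L(w)=1$, the expected posterior mass outside $A_n$ is at most $\exp(Cn-n^{11/10})\to0$.

For $w\in A_n$ the function $u=\log(p_w/\bar p_0)$ satisfies $|\int\phi u|\ge1$ and $\|u\|_\infty\lesssim n^{3/5}$. Treating $u\ge-1$ and $u<-1$ separately, we find $|u|\lesssim|e^{u/2}-1|+n^{3/5}(e^{u/2}-1)^2$. Integration gives $1\lesssim h+n^{3/5}h^2$ for $h=h(p_w,\bar p_0)$. So the posterior concentrates at distance $\gtrsim n^{-3/10}$ from $\bar p_0$, which is of larger order than $\varepsilon_n$.

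For integrated Brownian motion we obtain Theorem 3.2 of [13], in the range (2.7).

**Theorem 3.4.** *Let $0<\alpha\le k+1$ and $\log\bar p_0\in C^\alpha[0,1]$, and assume (2.7). If $\Pi_n$ is the law of $p_{V^n}$ and $\varepsilon_n=n^{-\alpha/(2\alpha+1)}$, then the displayed bound of Theorem 3.2 holds for some constant $C$.*

*Proof.* In the proof of Theorem 3.2 use Lemma 2.4 to bound $R$. It gives $R\lesssim1/s_n=n\varepsilon_n^2$. □

### 3.2. Fixed design regression

In this subsection and the next, $w_0\in C^\alpha[0,1]$, and the prior process $W$ and the rate $\varepsilon_n$ are those of Theorem 3.2 or Theorem 3.4. In either case there is a shift $g$ with $R\lesssim n\varepsilon_n^2$ when $\kappa$ is a fixed multiple of $n$, and $n\varepsilon_n^2/\log n\to\infty$.

Let $Y_i=w_0(t_i)+e_i$, with fixed $t_i\in[0,1]$ and independent $N(0,\sigma_0^2)$ errors. Assume $\sigma_0\in[\underline\sigma,\bar\sigma]\subset(0,\infty)$. Either $\sigma_0$ is known, or $\sigma$ receives an independent prior on this interval with a density bounded away from zero. Put $\|f\|_n^2=n^{-1}\sum f(t_i)^2$ and $d=\|w-w_0\|_n+|\sigma-\sigma_0|$. We show that the posterior contracts at rate $\varepsilon_n$ relative to $d$.

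Let $L_\sigma(w)$ be the likelihood ratio of $(w,\sigma)$ to $(w_0,\sigma_0)$. With $\gamma=1/(8\bar\sigma^2)$,

$$\rho_\sigma(w):=\mathbb E_0\sqrt{L_\sigma(w)}=\Big(\frac{2\sigma\sigma_0}{\sigma^2+\sigma_0^2}\Big)^{n/2}\exp\Big(-\frac{n\|w-w_0\|_n^2}{4(\sigma^2+\sigma_0^2)}\Big)\le e^{-\gamma nd^2/2}.$$

The function $L_\sigma$ satisfies (2.1) with $\kappa=n/\underline\sigma^2$. So does $F_\sigma=\sqrt{L_\sigma}/\rho_\sigma$, since $-\log\rho_\sigma$ is convex. For known $\sigma_0$ the claim is now Proposition 3.1 with $Q=\gamma nd^2$.

For unknown $\sigma_0$ we use that $L_\sigma\le eL_{\sigma'}$ whenever $\sigma\le\sigma'\le e^{1/n}\sigma$. Round $\sigma$ up to one of the $O(n)$ points $\sigma'=\bar\sigma e^{-j/n}$ of $[\underline\sigma,\bar\sigma]$. This changes $d$ by $O(1/n)$. By (2.2), for large $n$ the numerator of the posterior probability of $\{d>2M\varepsilon_n\}$ is at most

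$$e^{1-\gamma M^2n\varepsilon_n^2}\,S_\kappa(W)^{-1}\max_{\sigma'}\big(\mathbb EF_{\sigma'}(\sqrt2\,W)\big)^2,$$

and the maximum is $O_P(n^2)$ by Markov's inequality. In the denominator restrict $\sigma$ to an interval $[\sigma_1,e^{1/n}\sigma_1]\subset[\underline\sigma,\bar\sigma]$ that contains $\sigma_0$. By (2.3) and (2.1) the denominator is at least a constant times

$$n^{-1}S_\kappa(W)\,e^{-\tau^2/2-\kappa\|g-w_0\|_\infty^2}\,\frac{L_{\sigma_1}(w_0)^2}{L_{\sigma_1}(2w_0-g)}.$$

Here $\log L_{\sigma_1}(w_0)=O_P(1)$, because $\sigma_1-\sigma_0=O(1/n)$, and $L_{\sigma_1}(2w_0-g)$ has mean one. The posterior probability is therefore $O_P(n^3)\,e^{R-\gamma M^2n\varepsilon_n^2}$. For large $M$ it tends to zero in probability, and hence in mean.

### 3.3. Classification

Let $(X_i,Y_i)$ be independent copies of a pair $(X,Y)$ in $[0,1]\times\{0,1\}$, where $X$ has law $\nu$ and $\Pr(Y=1\mid X=t)=f_{w_0}(t)$. We use the logistic link, $f_w=1/(1+e^{-w})$. Let $q_w$ be the density of $(X,Y)$ under $w$ relative to the product of $\nu$ and counting measure. Put $\rho(w)=\int\sqrt{q_wq_{w_0}}$ and $F=\sqrt L/\rho^n$, so that $\mathbb E_0F(w)=1$.

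As a function of $s$, $\ell=\log q_{w+sv}$ satisfies $|\ell'|\le\|v\|_\infty$ and $-\|v\|_\infty^2/4\le\ell''\le0$. Hence $(e^{\ell/2})''\le\|v\|_\infty^2e^{\ell/2}/4$, and along the same line $(\log\rho)''\le\rho''/\rho\le\|v\|_\infty^2/4$. It follows that $L$ and $F$ satisfy (2.1) with $\kappa=n$. Moreover,

$$-2\log\rho(w)\ge h^2(q_w,q_{w_0})\ge\tfrac12\|f_w-f_{w_0}\|_{L_2(\nu)}^2.$$

Proposition 3.1 with $Q(w)=\frac n2\|f_w-f_{w_0}\|_{L_2(\nu)}^2$ now gives, for all large $M$,

$$\mathbb E_0\Pi_n\big(w:\|f_w-f_{w_0}\|_{L_2(\nu)}>M\varepsilon_n\mid(X_1,Y_1),\dots,(X_n,Y_n)\big)\to0.$$
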